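\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\title{Branching Programs Compute $2^{n-o(n)}$ Copies of a Function\\ for the Price of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single copy of a typical Boolean function on $n$ variables needs a branching program with about $2^n/n$ nodes. We show that $(2+o(1))2^n/n$ nodes suffice to compute $2^{n-O(\sqrt{n\log n})}$ copies of any function. The size is optimal up to a factor of $2+o(1)$ and the number of copies is optimal up to a factor of $2^{o(n)}$. This is an analogue for branching programs of Uhlig's mass production theorem for circuits. It determines, to within one bit, how much work space a non-uniform catalytic tape saves on a typical function, for every tape length up to $n-O(\sqrt{n\log n})$.
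\end{abstract}

\section{Introduction}
When the same task has to be done many times, we may hope to pay for most of the work only once. For circuits, this hope is realized by a theorem of Uhlig \cite{uhlig}: any function on $n$ bits can be evaluated on $2^{o(n/\log n)}$ unrelated inputs by a circuit of size $(1+o(1))2^n/n$, which is what a typical function costs on one input. Is there a theorem of this kind for space?

For branching programs, the question is interesting even when all copies receive the same input. Each copy must travel from its own start node to its own accept or reject node, so no two copies may ever meet, and an answer found by one of them is of no use to the others. Let $b_m(f)$ be the size needed for $m$ copies of $f$. Girard, Kouck\'y, and McKenzie \cite{gkm} identified this model as a non-uniform version of catalytic computation \cite{bckls}, and conjectured that $b_m(f)=\Omega(m\,b_1(f))$ for random $f$.

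Potechin \cite{potechin} refuted the conjecture by showing that $b_m(f)=O(mn)$ for $m=2^{2^n-1}$, and asked what happens with fewer copies. Robere and Zuiddam \cite{rz} reduced $m$ for functions of low degree. Cook and Mertz obtained linear size per copy with $m=2^{2^{\epsilon n}}$ \cite{cm22}, and later polynomial size per copy with $m=2^{O(n)}$ \cite{cm24}. These results make each copy cheap by using a program which, as a whole, is much larger than a program for one copy. They do not say how many copies can be had without increasing the total size.

In this paper, we show that the answer is nearly the largest conceivable. For all sufficiently large $n$, all $f:\{0,1\}^n\to\{0,1\}$, and all $m$,
\[
b_m(f)\le (2+o(1))\frac{2^n}{n}+m\cdot 2^{21\sqrt{n\log n}} .
\]
For almost all $f$ we have $b_m(f)\ge\max\{(1-o(1))2^n/n,\,2m\}$. Thus the cost of a typical function stays within a factor of $2+o(1)$ of the cost of one copy until $m$ is $2^{n-o(n)}$, and it cannot do so once $m$ reaches $2^n$. In terms of space, each bit of catalytic memory replaces one full bit of work memory, until almost no work memory is left.

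Our starting point is the idea of Cook and Mertz \cite{cm24} of interpolating a polynomial along a line whose direction is the content of the catalytic memory. Its link with private information retrieval is developed by Henzinger, Pyne, and Ragavan \cite{hpr}. This idea is enough to get the right exponent. To get the right size, we must overcome three further losses.
\begin{enumerate}
\item The encoding of $f$ must have rate $1-o(1)$. We use the multiplicity codes of Kopparty, Saraf, and Yekhanin \cite{ksy}.
\item A branching program is acyclic, so it cannot consult a table twice without containing it twice. We give a decoder which makes at most one query to each part of a fixed partition of the codeword. A related partition into hyperplanes was used for private information retrieval by Augot, Levy-dit-Vehel, and Shikfa \cite{als}.
\item Each node must store $(1-o(1))n$ bits of the codeword. For one copy, this is classically done by merging paths (see \cite{wegener}), which is exactly what different copies may not do. We instead store the data in injective relabelings of the paths, and chain many relabelings together so that undoing them costs almost nothing.
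\end{enumerate}

Our result concerns total size. It does not reduce the number of copies needed for \emph{linear} size per copy, and at $m=2^n$ our size per copy is subexponential but not polynomial. We show that making it polynomial there would give locally decodable codes beyond those currently known.

\subsection{Outline}
Section \ref{prelim} contains the definitions and the lower bounds. Section \ref{construct} proves the main theorem. Section \ref{catalytic} draws the consequences for catalytic computation, and Section \ref{barrier} explains what stands in the way of a better second term.

\section{Preliminaries}\label{prelim}
Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. We use the model of \cite{potechin}.

\begin{definition}
A branching program is a directed acyclic multigraph in which each node is either a sink, marked accept or reject, or has two outgoing edges labeled $x_i=0$ and $x_i=1$ for some $i$. Its size is its number of nodes. It computes $m$ copies of $f$ if it has start nodes $s_1,\dots,s_m$, accept nodes $a_1,\dots,a_m$, and reject nodes $r_1,\dots,r_m$ such that, for every $i$ and $x$, the path from $s_i$ consistent with $x$ ends at $a_i$ if $f(x)=1$ and at $r_i$ if $f(x)=0$. The least size of such a program is $b_m(f)$.
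\end{definition}

For a fixed input the $m$ paths are disjoint, since paths which meet end at the same sink. Clearly $b_m(f)\ge 2m$. Disjoint unions show that $b_m(f)$ is subadditive in $m$. It is also nondecreasing in $m$, as we can unmark a start node and merge its two sinks into $r_1$. The following counting bound is standard \cite{wegener}.

\begin{proposition}\label{counting}
For all but a $o(1)$ fraction of the functions $f:\{0,1\}^n\to\{0,1\}$, we have $b_m(f)\ge 2^n/(n+5)$ for every $m\geq 1$.
\end{proposition}
\begin{proof}
It is enough to consider one start node. In a smallest program for $f$, different nodes compute different functions. If there are $S'$ nodes, the $S'!$ ways of numbering them therefore give different descriptions, and there are at most $S'(3nS'^2)^{S'}$ descriptions in all. Hence at most $S^2(9nS)^S$ functions have programs of size at most $S$. For $S=\lfloor 2^n/(n+5)\rfloor$ this is at most $2^{2n}\cdot 2^{(n+4)S}=o(2^{2^n})$.
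\end{proof}

We will build our programs out of the following pieces.

\begin{definition}
Let $A$ be a finite set of states and let $y$ be a list of $t\ge1$ input variables. A step which reads $y$ on $A$ consists of one complete decision tree on $y$ for each state in $A$. Each edge leaving the last level of a tree goes to a state of a later step (that is, to the root of its tree) or to a sink.
\end{definition}

Such a step has fewer than $|A|2^t$ nodes. The new state may be an arbitrary function of the old state and $y$, and $y$ is not remembered unless it is made part of the new state. When we leave a transition unspecified, it is never used, and we direct it to $r_1$.

\section{The Construction}\label{construct}
\begin{theorem}\label{main}
For all sufficiently large $n$, all $f:\{0,1\}^n\to\{0,1\}$, and all $m\le 2^{n-21\sqrt{n\log n}}$,
\[
b_m(f)\le\left(2+O\Big(\sqrt{\tfrac{\log n}{n}}\Big)\right)\frac{2^n}{n}.
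\]
For arbitrary $m$, the same bound holds after adding $m\cdot2^{21\sqrt{n\log n}}$.
\end{theorem}

The program has two ingredients. The first is an encoding of $f$ as a sequence of tables, such that each copy can recover $f(x)$ as a sum of at most one bit from each table, and different copies use different addresses. The second is a lookup routine which adds a table entry to a one-bit running sum, using about $2/n$ nodes per stored bit. We fix the parameters, construct each ingredient, and then put them together.

\subsection{Parameters}
Set
\[
w=\lceil2\sqrt{n\log n}\rceil,\quad q=2^w,\quad v=\lfloor n/w\rfloor-9,\quad d=v+2,\quad \mu=n^3,\quad L=(v-1)w .
\]
Since $d\le n/w$ and $w^2\ge4n\log n$, we have $d\le\sqrt n$ and $\mu^d\le q$. Let $\F$ be the field with $q$ elements. We identify it with $\{0,1\}^w$ by an $\F_2$-linear bijection, and write $[\xi]_\nu$ for bit $\nu$ of $\xi\in\F$. There will be $q^v$ copies, indexed by $\alpha\in\F^v$.

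For $e\in\mathbb{Z}_{\ge0}^d$, let $|e|$ be the sum of its entries, and put
\[
E=\{e:|e|<\mu\},\qquad E_0=\{e:|e|<\mu-d\}.
\]
Then $|E|\le\mu^d\le q$ and
\begin{equation}\label{rate}
\frac{|E|}{|E_0|}=\binom{\mu-1+d}{d}\Big/\binom{\mu-1}{d}\le\Big(1+\frac{d}{\mu-d}\Big)^d=1+O(1/n).
\end{equation}
Finally, set
\[
M=q^2|E_0|wL,\qquad u=\lceil\log(nM)\rceil,\qquad k=\lceil2^u/M\rceil,\qquad t=n-vw-u .
\]
For large $n$ we have $u\le4w$, and $n-vw\ge9w$ then gives $t\ge5w$. We record that
\begin{equation}\label{params}
n\le k\le 2^u,\qquad 2^u\le kM\le(1+1/n)2^u,\qquad 2^u\le2^t/q .
\end{equation}

We split the input as $x=(z,y,c)$, where $z\in\F^v$, $y\in\{0,1\}^t$, and $c\in\{0,1\}^u$. As $2^u\le kM$, we can fix an injection
\[
c\;\mapsto\;(g,e^*,\nu^*,j,i)\in\F^2\times E_0\times[w]\times[k]\times[L].
\]
The short strings $y$ and $c$ will be read many times by decision trees. The long string $z$ will only ever be added to the state one bit at a time.

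\subsection{The encoding}
Let $\mathcal P$ be the space of polynomials in $\F[X_1,\dots,X_d]$ of total degree less than $\mu(q-1)$. For $p\in\F^d$, the Hasse derivative $P^{(e)}(p)$ is the coefficient of $Y^e$ in $P(p+Y)$. The multiplicity code \cite{ksy} lists $P^{(e)}(p)$ for all $p\in\F^d$ and $e\in E$. We first check that the entries with $e\in E_0$ can be chosen freely.

\begin{lemma}\label{encode}
For every $G:\F^d\times E_0\to\F$, there is a $P\in\mathcal P$ such that $P^{(e)}(p)=G(p,e)$ for all $p\in\F^d$ and $e\in E_0$.
\end{lemma}
\begin{proof}
For $p\in\F^d$ and $e\in E_0$, let
\[
B_{p,e}(X)=\prod_{r=1}^d(X_r^q-X_r)^{e_r}\big(1-(X_r-p_r)^{q-1}\big).
\]
Its degree is at most $q(\mu-d-1)+d(q-1)<\mu(q-1)$, because $\mu\le q$. For any $p'\in\F^d$, the substitution $X=p'+Y$ turns $X_r^q-X_r$ into $Y_r^q+Y_r$. The product of the other factors has constant term $1$ if $p'=p$, and $0$ otherwise. Thus, among the derivatives of order at most $|e|$ at all points of $\F^d$, the only nonzero one is $B_{p,e}^{(e)}(p)=1$. We can therefore meet the conditions in order of increasing $|e|$ by adding multiples of the $B_{p,e}$.
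\end{proof}

To decode at a point, we use $q$ lines through it. For $\alpha\in\F^v$ and $\zeta\in\F$, define
\[
\gamma(\zeta)=(\zeta^{\mu},\zeta^{\mu^2},\dots,\zeta^{\mu^v})\in\F^v,\qquad
\theta_\alpha(\zeta)=(1,\ \zeta,\ \alpha+\gamma(\zeta))\in\F^d .
\]
The first two coordinates will keep the queries in different tables, and the curve $\gamma$ puts the directions in general position.

\begin{lemma}\label{decode}
For every $\alpha\in\F^v$, $e^*\in E_0$, and $\nu^*\in[w]$, there are bits $\kappa(\lambda,\zeta,e,\nu)$, indexed by $(\F\setminus\{0\})\times\F\times E\times[w]$, such that for all $P\in\mathcal P$ and all $p\in\F^d$,
\[
\big[P^{(e^*)}(p)\big]_{\nu^*}=\bigoplus_{\lambda,\zeta,e,\nu}\kappa(\lambda,\zeta,e,\nu)\,\big[P^{(e)}(p+\lambda\theta_\alpha(\zeta))\big]_\nu .
\]
\end{lemma}
\begin{proof}
Since $\mathcal P$ is invariant under translation, coefficients which work for $p=0$ work for all $p$. All the bits involved are $\F_2$-linear functions of $P$. So it suffices to show that if $P^{(e)}(\lambda\theta_\alpha(\zeta))=0$ for all $\lambda\ne0$, all $\zeta$, and all $e\in E$, then $P$ has no monomials of degree less than $\mu$.

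For each $\zeta$, the univariate polynomial $P(\Lambda\theta_\alpha(\zeta))$ has degree less than $\mu(q-1)$ and vanishes to order at least $\mu$ at each of the $q-1$ nonzero values of $\Lambda$. It is therefore zero. Fix $r<\mu$ and let $P_r$ be the homogeneous part of $P$ of degree $r$. The coefficient of $\Lambda^r$ gives $P_r(\theta_\alpha(\zeta))=0$ for all $\zeta\in\F$. Now let
\[
H(Y_0,\dots,Y_v)=P_r(1,Y_0,\alpha_1+Y_1,\dots,\alpha_v+Y_v).
\]
The polynomial $H(Z,Z^\mu,\dots,Z^{\mu^v})$ has degree less than $\mu^{v+1}\le q$ and vanishes on $\F$, so it is zero. Since $H$ has degree less than $\mu$, its monomials go to distinct powers of $Z$, so $H=0$. Thus $P_r(1,X_2,\dots,X_d)=0$, and $P_r=0$ by homogeneity.
\end{proof}

We now encode $f$. For each $(y,j,i)\in\{0,1\}^t\times[k]\times[L]$, use Lemma \ref{encode} to choose $P_{y,j,i}\in\mathcal P$ so that, for every input $x=(z,y,c)$ with $c\mapsto(g,e^*,\nu^*,j,i)$,
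\[
f(x)=\big[P_{y,j,i}^{(e^*)}(g,z)\big]_{\nu^*}.
\]
Different inputs prescribe different bits, so this is possible.

Let $\Sigma=\F^2\times E\times[w]$. For $\sigma=(\omega,e,\nu)\in\Sigma$, table $\sigma$ consists of the maps $D^\sigma_{y,j}:\F^v\to\{0,1\}^L$ given by
\[
D^\sigma_{y,j}(p)_i=\big[P_{y,j,i}^{(e)}(\omega,p)\big]_\nu .
\]

Fix $\alpha$ and $c$. If $\omega_1\ne g_1$, put $\lambda=\omega_1-g_1$ and $\zeta=(\omega_2-g_2)/\lambda$. This is a bijection between such $\omega$ and the pairs $(\lambda,\zeta)$ with $\lambda\neq0$, and
\[
(g,z)+\lambda\theta_\alpha(\zeta)=\big(\omega,\ z+T_{\sigma,c}(\alpha)\big),\qquad\text{where }T_{\sigma,c}(\alpha)=\lambda(\alpha+\gamma(\zeta)).
\]
Note that $T_{\sigma,c}$ is a permutation of $\F^v$. Let $\kappa_\sigma(\alpha,c)$ be the corresponding coefficient from Lemma \ref{decode}, and let $\kappa_\sigma(\alpha,c)=0$ if $\omega_1=g_1$. Then for every $\alpha$ and every $x=(z,y,c)$,
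\begin{equation}\label{identity}
f(x)=\bigoplus_{\sigma\in\Sigma\,:\ \kappa_\sigma(\alpha,c)=1}D^\sigma_{y,j}\big(z+T_{\sigma,c}(\alpha)\big)_i .
\end{equation}
Each table appears at most once in this sum. Moreover, $\kappa_\sigma$ and $T_{\sigma,c}$ do not depend on $z$ or $y$.

\subsection{The lookup}
A table holds $k2^tq^vL$ bits. The next lemma reads it using about $2/L$ nodes per bit.

\begin{lemma}\label{lookup}
Given any maps $D_{y,j}:\F^v\to\{0,1\}^L$, for $y\in\{0,1\}^t$ and $j\in[k]$, there is a sequence of steps with at most $(2+O(1/n))\,k2^tq^v$ nodes which, on input $x=(z,y,c)$, takes each state $(p,\beta)\in\F^v\times\{0,1\}$ to $(p,\ \beta\oplus D_{y,j}(p)_i)$. Here $j$ and $i$ are the indices determined by $c$.
\end{lemma}
\begin{proof}
We would like to replace the name $p$ of a path by the data $D_{y,j}(p)$. This map need not be injective, so we first mask it and then break ties.

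Choose $h:\F^v\to\{0,1\}^L$ uniformly at random. For fixed $y$, $j$, and $\eta\in\{0,1\}^L$, the number of $p$ with $D_{y,j}(p)\oplus h(p)=\eta$ is binomial with mean $q^v/2^L=q$. By the Chernoff bound, it exceeds $(1+1/n)q$ with probability at most $\exp(-q/(3n^2))$. There are at most $2^{2n}$ triples $(y,j,\eta)$, and $q$ is superpolynomial in $n$. So we can fix an $h$ for which all of these numbers are at most $R=\lfloor(1+1/n)q\rfloor$.

Let $W=\{0,1\}^L\times[R]$, so that $q^v\le|W|\le(1+1/n)q^v$. For each $y$ and each $j\in[k]$, numbering the elements of each fiber gives an injection
\[
\psi_{y,j}:\F^v\to W\quad\text{whose first component is}\quad D_{y,j}(p)\oplus h(p).
\]
Let $\psi_{y,0}$ be the identity on $\F^v$. Starting from $(p,\beta)$, we take the following steps.
\begin{enumerate}
\item Read $c$ and add $h(p)_i$ to $\beta$.
\item For $j'=1,\dots,k$:
\begin{enumerate}
\item Read $y$ and replace $\psi_{y,j'-1}(p)$ by $\psi_{y,j'}(p)$.
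\item Read $c$. If $j=j'$, add bit $i$ of the first component of $\psi_{y,j'}(p)$ to $\beta$.
\end{enumerate}
\item Read $y$ and replace $\psi_{y,k}(p)$ by $p$.
\end{enumerate}
The replacements in 2(a) and 3 are functions of the current state and $y$, because the maps $\psi_{y,j'}$ are injective. The bit in 2(b) is a function of the current state and $c$. In total, $\beta$ changes by $h(p)_i\oplus(D_{y,j}(p)\oplus h(p))_i=D_{y,j}(p)_i$.

Neither $y$ nor $c$ is remembered between steps, so every step has at most $2|W|$ states. There are $k+1$ steps which read $y$ and $k+1$ which read $c$. The number of nodes is thus at most $2(k+1)|W|(2^t+2^u)$, which is $(2+O(1/n))k2^tq^v$ by \eqref{params}.
\end{proof}

Undoing each relabeling separately would double the size. In the chain above, $k$ of the $k+1$ large steps store new data, and only the last is spent on restoring $p$.

\subsection{Putting the parts together}
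\begin{proof}[Proof of Theorem \ref{main}]
The program has one round for each $\sigma\in\Sigma$, in a fixed order. Between rounds, its state is a pair $(\alpha,\beta)\in\F^v\times\{0,1\}$. Copy $\alpha$ starts at $(\alpha,0)$. After the last round, $(\alpha,1)$ is its accept node and $(\alpha,0)$ is its reject node. Round $\sigma$ is as follows.
\begin{enumerate}
\item Read $c$. If $\kappa_\sigma(\alpha,c)=0$, go directly to the end of the round with the state unchanged. Otherwise, replace $\alpha$ by $T_{\sigma,c}(\alpha)$.
\item Add $z$ to the first component of the state, using $vw$ steps which each read one bit.
\item Apply Lemma \ref{lookup} to table $\sigma$.
\item Add $z$ to the first component again, which cancels item 2.
\item Read $c$ and apply $T_{\sigma,c}^{-1}$ to the first component.
\end{enumerate}
The round restores $\alpha$ and adds to $\beta$ the term of \eqref{identity} indexed by $\sigma$, if there is one. Hence copy $\alpha$ ends at $(\alpha,f(x))$, and the program computes $q^v$ copies of $f$.

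Items 1, 2, 4, and 5 use at most $4q^v(2^u+n)$ nodes. By \eqref{params}, this is absorbed by the error term of Lemma \ref{lookup}, as are the $2q^v$ sinks. Using \eqref{rate} and \eqref{params}, the total size is at most
\[
q^2|E|w\cdot(2+O(1/n))\,k2^tq^v=(2+O(1/n))\,\frac{kM}{L}\,2^{t}q^v=(2+O(1/n))\,\frac{2^n}{L}.
\]
Now $L\ge n-11w$ and $q^v\ge2^{n-10w}\ge2^{n-21\sqrt{n\log n}}$, so the first claim follows by monotonicity in $m$. For arbitrary $m$, subadditivity gives $b_m(f)\le(1+m/q^v)\,b_{q^v}(f)$. As $b_{q^v}(f)\le2^n$, the second claim follows.
\end{proof}

\section{Relationship to catalytic computation}\label{catalytic}
A machine with a catalytic tape of $\ell$ bits must work correctly for all $2^\ell$ initial contents of the tape and must restore them. Its configuration graph is thus a program computing $2^\ell$ copies of its function \cite{gkm}. The non-uniform counterpart of its work space is
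\[
\mathrm{space}_\ell(f)=\log\big(b_{2^\ell}(f)/2^\ell\big).
\]
Combining Theorem \ref{main} with Proposition \ref{counting} determines this quantity for typical functions.

\begin{corollary}\label{space}
For almost all $f$, the following hold simultaneously.
\begin{enumerate}
\item For all $m\le2^{n-21\sqrt{n\log n}}$, we have $b_1(f)\le b_m(f)\le(2+o(1))\,b_1(f)$.
\item For all $\ell\le n-21\sqrt{n\log n}$,
\[
n-\log n-\ell-o(1)\ \le\ \mathrm{space}_\ell(f)\ \le\ n-\log n-\ell+1+o(1).
\]
\item For all larger $\ell$, we have $\mathrm{space}_\ell(f)=O(\sqrt{n\log n})$.
\end{enumerate}
\end{corollary}

By the first statement, the conjectured bound $b_m(f)=\Omega(m\,b_1(f))$ fails as soon as $m$ is unbounded, and it fails by a factor of order $m$ throughout this range.

Potechin \cite[Section 4]{potechin} raised the weaker possibility that $\log(b_m(f)/m)=\Omega(\log b_1(f))$ when $m$ is much less than doubly exponential. The result of \cite{cm24} shows that this is false for some $m=2^{O(n)}$. Corollary \ref{space} locates the threshold: for typical $f$, the bound holds exactly when $m\le2^{(1-\Omega(1))n}$. Below the threshold, a catalytic bit is worth as much as a clean bit, with a total loss of at most $1+o(1)$ bits.

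\section{Barrier for a smaller cost per copy}\label{barrier}
Potechin also asked whether a construction with few copies would have surprising consequences. Near $m=2^n$, it would. The following observation is an instance of the connection between smooth decoding and error correction due to Katz and Trevisan \cite{kt}.

\begin{proposition}\label{ldc}
Suppose that $b_m(f)\le Am$ for all $f:\{0,1\}^n\to\{0,1\}$. Then there is a code which maps $N=2^n$ bits to $\lfloor Am\rfloor$ symbols of $O(\log(Amn))$ bits each, with the following property. Any message bit can be recovered with probability at least $2/3$ using at most $6A$ adaptive queries, even if $m/6$ symbols are corrupted.
\end{proposition}
\begin{proof}
View the message as the truth table of $f$. Encode it by listing the nodes of a program for $m$ copies of $f$, with the start nodes first, and pad to the required length. The symbol for a node gives its variable and its two successors, or says that it accepts or rejects.

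To recover $f(x)$, choose a random start node and follow its path on $x$ for at most $6A$ nodes. The $m$ paths are disjoint, so at most $m/6$ of them have more than $6A$ nodes, and at most $m/6$ contain a corrupted symbol. Every other path gives the right answer.
\end{proof}

Suppose that the factor $2^{21\sqrt{n\log n}}$ in Theorem \ref{main} could be replaced by a polynomial in $n$. Taking $m=2^n$ would give codes of length $N\,\mathrm{polylog}\,N$ which correct a $1/\mathrm{polylog}\,N$ fraction of errors with $\mathrm{polylog}\,N$ queries. To our knowledge, no such codes are known. The best published query complexity that we know of at this length is $2^{O(\sqrt{\log N\log\log N})}$, due to Kopparty, Meir, Ron-Zewi, and Saraf \cite{kmrs}, which is on the same scale as our factor. The recent constant-query codes of Ball, Podolskii, and Prior \cite{bpp} have superpolynomial length, so they do not apply in this range.

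\section{Conclusion}
We have shown that $2^{n-o(n)}$ copies of any function fit into a branching program only $2+o(1)$ times as large as a typical function needs for one copy. This determines $b_m(f)$ for almost all $f$ up to that factor for $m\le2^{n-21\sqrt{n\log n}}$, and up to a factor of $2^{O(\sqrt{n\log n})}$ for every $m$.

Two questions remain. First, the factor $2$ has a single source: the running sum $\beta$ must be carried through every table, so each decision tree appears twice. Is this necessary? If so, it would be a direct sum theorem for branching programs, though only by a constant factor. Second, can every function be computed with linear size per copy using only $2^{O(n)}$ copies? Our methods do not answer this.

\end{document}
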